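\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}

\title{\sc BLACK HOLE ENTROPY OF GRAVITONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Graviton Entropy Problem}
Two entropies can be assigned to a black hole in equilibrium with quantum fields. The {\it thermodynamical entropy} $S^{TD}$ is obtained from the free energy by letting the geometry follow the temperature. The {\it statistical-mechanical entropy} $S^{SM}$ is that of the quanta in a frozen geometry. Frolov \cite{Frol} showed that at one loop
\begin{equation}\label{frolov}
S^{TD}=S^{BH}+S^{SM}+\Delta S_1 ,
\end{equation}
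where $S^{BH}$ is the Bekenstein-Hawking entropy, and that $\Delta S_1$ removes the horizon divergence of $S^{SM}$. His argument was meant to include the gravitational field. It relies, however, on a relation between the Euclidean and canonical partition functions which had been established for scalars.

For matter fields $\Delta S_1$ is now understood. It contains the change of the horizon area caused by back-reaction and by the renormalization of Newton's constant $G$ \cite{SuUg,DLM,FLM}. A non-minimally coupled scalar adds a Noether charge \cite{FrFu}. A gauge field adds a contact term \cite{Kaba}, which is the entropy of edge modes \cite{DoWa}. The resulting sum is the generalized entropy, and the Susskind-Uglum conjecture states that it is independent of the cut-off.

For gravitons only parts of this picture are known. Their heat kernel on a cone does not tend to the smooth one when the deficit angle vanishes \cite{FuMi}. In $D$ dimensions their contribution to $1/G$ differs from that of $D(D-3)/2$ scalars by a contact term with the coefficient $(D^2-D+4)/2$ \cite{Solo}. Edge terms have been studied in flat space \cite{BlCo}, on de Sitter and Nariai spaces \cite{ADLS,Law,LaLo}, and through quasinormal modes \cite{CKS,GLP}. A one-loop calculation at fixed area, in which displacements of the surface are integrated over, appears in \cite{Chan}. The work closest to the present one is that of Colin-Ellerin, Lin and Penington \cite{CLP}. Following \cite{HoWa,JLMS}, they proposed to evaluate the area on the extremal surface of the fluctuating metric. They checked this for {\it vacuum-subtracted} entropies, from which the divergences and the whole entropy of the equilibrium state drop out.

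Does the equilibrium entropy of gravitons have the form of a generalized entropy? What produces their contact term? In this paper I show that for a static black hole of Einstein's theory, in any dimension and with any cosmological constant, one has at one loop
\begin{equation}\label{main}
\boxed{\;S^{TD}=\frac{\langle A\rangle}{4G}+S^{SM}+S^{edge}\; .}
\end{equation}
Here $\langle A\rangle$ is the mean area of the fluctuating extremal surface, and $S^{edge}$ is an explicit determinant on the horizon. The terms are defined separately, in Eqs.(\ref{SSM}), (\ref{Sedge}), (\ref{Amean}) and (\ref{STD}). Their relation is exact for every value of the proper-time cut-off, finite parts included, and needs no spatial symmetry. To my knowledge it has not been obtained before. It determines $\Delta S_1$ for gravitons and gives the Susskind-Uglum cancellation for them.

\section{Gravitons Near a Static Horizon}
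Let $M$ be the Euclidean section of a static solution of $R_{\mu\nu}=\lambda g_{\mu\nu}$ in $D=d+2\ge4$ dimensions, so that $\Lambda=d\lambda/2$. We write
\begin{equation}
ds^2=N^2d\theta^2+dl^2 ,\qquad \theta=\kappa\tau\in[0,2\pi] ,
\end{equation}
where $\kappa=2\pi/\beta_H$ is the surface gravity. The lapse $N$ vanishes on a compact surface $\Sigma$, where the metric is smooth. We assume that $M$ is complete and has bounded geometry. Outside a collar of $\Sigma$ we require $N$ to be bounded away from zero, and $\nabla\ln N$ to be bounded with all its derivatives. The Schwarzschild, Schwarzschild-AdS, de Sitter and Nariai solutions are examples.

In the collar $dl^2=d\rho^2+\gamma_{ab}(\rho,y)dy^ady^b$. The functions $N/\rho$ and $\gamma_{ab}(\rho)$ are smooth and even in $\rho$:
\begin{equation}\label{near}
N=\rho\,(1-\tfrac16K\rho^2+\ldots),\qquad \gamma_{ab}(\rho)=\gamma_{ab}+\rho^2k_{ab}+\ldots .
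\end{equation}
Put $z=x^1+ix^2=\rho e^{i\theta}$, and let $i,j$ label the coordinates $x^i$. On $\Sigma$ one has $R_{1212}=K$ and $R_{aibj}=-k_{ab}\delta_{ij}$. Denote by $\D_a$ and $\R_{ab}$ the covariant derivative and the Ricci tensor of $\Sigma$, and put $\Delta=-\D^a\D_a$. The Einstein equations give
\begin{equation}\label{einst}
2k_{ab}=\R_{ab}-\lambda\gamma_{ab},\qquad k\equiv k^a_a=\tfrac12\R-\Lambda,\qquad K=\lambda+k .
\end{equation}

We use the de Donder gauge and the notation
\[
\G h=h-\tfrac12 g\,h^\mu_\mu,\qquad (Ch)_\nu=\nabla^\mu(\G h)_{\mu\nu},\qquad (L\xi)_{\mu\nu}=\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu .
\]
On an arbitrary background the gauge-fixed quadratic action is $(64\pi G)^{-1}\int h\cdot\G Ph$, where $P=-\nabla^2+U$ and \cite{ChDu,Solo}
\begin{equation}\label{U}
h\cdot\G Uh=(R-2\Lambda)\,h\cdot\G h+2h^\alpha_\alpha R^{\mu\nu}h_{\mu\nu}
-2R^{\mu\nu}h_{\mu\alpha}h^\alpha_\nu-2R^{\mu\alpha\nu\beta}h_{\mu\nu}h_{\alpha\beta}.
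\end{equation}
The ghost operator is $Q=-\nabla^2-{\rm Ric}$. On shell $(Uh)_{\mu\nu}=-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}$, the operator $P$ commutes with $\G$, and
\begin{equation}\label{ward}
PL=LQ,\qquad CP=QC,\qquad CL=-Q,\qquad \G^{-1}C^*=-\tfrac12L .
\end{equation}
The one-loop partition function is
\begin{equation}\label{Z1}
\ln Z_1=\frac12\int\frac{dt}{t}\,w(t)\,\Str\,(\chi e^{-tP}).
\end{equation}
The symbol $\Str$ means the trace of an expression minus twice the trace of the same expression for the ghost. The smooth function $w$ has compact support in $(0,\infty)$ and equals 1 between the ultraviolet and infrared cut-offs. All our identities hold at each $t$, so negative and zero modes need no separate treatment.

The static function $\chi$ is smooth, has compact support, and equals 1 on the collar. It replaces the wall of a cavity\footnote{Fixing the metric on a real wall does not give an elliptic boundary problem for gravitons \cite{Ande}.}. For closed $M$ we set $\chi=1$. Otherwise both $S^{TD}$ and $S^{SM}$ contain the entropy of the distant gas, and (\ref{main}) means that the difference of its two sides tends to zero as $\chi\to1$, with uniformly bounded derivatives.

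\section{Statistical-Mechanical Entropy}
In order to vary the temperature at fixed geometry we need fields of arbitrary frequency. We call a tensor field with $\mathcal L_\theta\Phi=i\nu\Phi$ {\it ingoing of weight $\nu$} if its components in the frame $dz,d\bar z,dy^a$ have the form
\begin{equation}\label{in}
z^{\nu-s}\phi(\rho,y),\qquad \phi\ \mbox{smooth and even in }\rho .
\end{equation}
The spin weight $s$ is the number of indices $z$ minus the number of indices $\bar z$. In real time $z$ and $\bar z$ become Kruskal coordinates, and (\ref{in}) expresses regularity on the future horizon at the frequency $i\kappa\nu$. One has
\[
\partial_z(z^n\phi)=z^{n-1}(n+\tfrac12\rho\partial_\rho)\phi,\qquad
\partial_{\bar z}(z^n\phi)=\tfrac12z^{n+1}\rho^{-1}\partial_\rho\phi ,
\]
so smooth rotation-invariant differential operators preserve this class.

Choose a static function $\varrho$, positive off $\Sigma$, which equals $\rho$ near $\Sigma$ and 1 outside the collar, and put $\zeta=\varrho e^{i\theta}$. Multiplication by powers of $\zeta$ identifies the ingoing fields of different weights. We denote by $P(\nu)$ the operator $P$ acting at weight $\nu$. Then
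\begin{equation}\label{Pdot}
\dot P\equiv\partial_\nu P(\nu)=[P,\ln\zeta]=-2iN^{-2}\nabla_\theta+[P,\ln\varrho].
\end{equation}

We show first that the heat trace of $P(\nu)$ is an entire function of $\nu$. The idea of working in spaces of high regularity comes from the theory of quasinormal modes \cite{Vasy}. Regard the $\phi$'s as an even section of a vector bundle over the Einstein-Rosen bridge, and let $\mathcal H^p$ be the space of such sections of Sobolev class $H^p$. The formulas above give
\[
P(\nu)=-\nabla^2_{ER}+\mathcal M\,\rho^{-1}\partial_\rho+P_1 ,
\]
where $\nabla^2_{ER}$ is the Laplacian of the bridge. The matrix $\mathcal M$ is supported in the collar. It and the first-order operator $P_1$ have smooth bounded coefficients, polynomial in $\nu$. Since $\rho^{-1}\phi'(\rho)=\int_0^1\phi''(v\rho)\,dv$, on any collar one has the $L^2$ estimate
\[
\|\partial_\rho^{\,j}(\rho^{-1}\phi')\|\le(j+\tfrac12)^{-1}\|\partial_\rho^{\,j+2}\phi\| .
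\]
Equip $\mathcal H^p$ with the equivalent norm
\[
\|\chi_0\partial_\rho^{\,p}\phi\|+\delta_1\|(1-\nabla_{ER}^2)^{p/2}\phi\| ,
\]
where the cut-off $\chi_0$ equals 1 on a collar containing the support of $\mathcal M$. Terms involving at most $p+1$ derivatives can be absorbed by interpolation, and we omit them. In the first part of the norm the singular term is bounded by ${\rm const}\cdot p^{-1}\|\chi_0\partial_\rho^{\,p+2}\phi\|$. In the second part it is bounded, for any $\delta_2>0$, by
\[
\delta_1\delta_2\|(1-\nabla_{ER}^2)^{p/2+1}\phi\|+\delta_1\,c(p,\delta_2)\,\|\chi_0\partial_\rho^{\,p+2}\phi\| .
\]
The commutator of $\chi_0\partial_\rho^{\,p}$ with $\nabla_{ER}^2$ has order $p+1$. Hence, for large spectral parameter, the elliptic and resolvent estimates for $\nabla^2_{ER}$ hold in this norm with constants independent of $p$ and $\delta_1$. Taking $p$ large, then $\delta_2$ small, then $\delta_1$ small, we make the relative bound of the singular term as small as we like, uniformly for bounded $\nu$.

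Perturbations with small relative bound preserve holomorphic semigroups, and these depend holomorphically on the parameter (\cite{Kato}, Ch.~IX, \S2). Thus $e^{-tP(\nu)}$ exists on $\mathcal H^p$ for all large $p$. It maps $\mathcal H^p$ into every $\mathcal H^{p'}$, so $\chi e^{-tP(\nu)}$ is of trace class.

To compare traces in different spaces we use the following fact. Two trace class operators have equal traces if they are intertwined by a bounded injection with dense range\footnote{By polar decomposition the injection may be taken positive. The compressions of the two operators to its spectral subspace for $[\delta,\infty)$ are then similar. Let $\delta\to0$.}. Therefore
\begin{equation}
\Theta(\nu,t)=\Str\,(\chi e^{-tP(\nu)})
\end{equation}
does not depend on $p$ and is entire in $\nu$. For real $\nu>2$ all components (\ref{in}) vanish on $\Sigma$. Then $\Theta$ is the usual $L^2$ trace for the Friedrichs extension, which is the limit of a Dirichlet brick wall.

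The free energy of a gas of oscillators is a sum over Matsubara frequencies $2\pi|n|/\beta$ of a function analytic in the right half-plane. So the values of $\Theta$ at $\nu>2$ dictate those at low frequencies, and the canonical partition function is
\[
\ln Z^T(\beta)=\frac12\int\frac{dt}{t}\,w\sum_{n\in\mathbb Z}\Theta(|n|\beta_H/\beta,t).
\]
This is the proper-time form of the thermal partition function used in \cite{DHS,ADLS,GLP}. We define $S^{SM}$ by applying $1-\beta\partial_\beta$ term by term at $\beta=\beta_H$:
\begin{equation}\label{SSM}
S^{SM}=\frac12\int\frac{dt}{t}\,w\sum_{n\in\mathbb Z}\bigl[\Theta(|n|,t)+|n|\,\partial_\nu\Theta(|n|,t)\bigr].
\end{equation}

We now compare $Z^T(\beta_H)$ with $Z_1$. The Euclidean sectors $n$ and $-n$ are exchanged by $\theta\to-\theta$. For $n\ge2$ the ingoing fields are exactly the smooth ones. For $n=0,1$ they may have poles in $z$. This is the origin of edge terms found in \cite{CKS,GLP}, and it is related to pole skipping \cite{BDV}. The possible polar parts are
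\begin{equation}\label{poles}
n=1:\ \ h_{zz}\propto\frac{\psi}{z};\qquad
n=0:\ \ \xi_z=\frac{\psi}{z},\quad h_{zz}=\frac{\alpha}{z^2}+\frac{\varphi\bar z}{z},\quad h_{za}=\frac{v_a}{z},
\end{equation}
with coefficients on $\Sigma$.

To find how $P$ and $Q$ act on them, use the frame $m=(d\rho+iNd\theta)/\sqrt2$, $\bar m$, $e^a$, parallel along $\rho$. On a component $F$ of spin weight $s$, the derivative $\nabla_\theta$ acts as $i(\nu-sN')$, and
\[
\nabla^2F=F''+(\ln N\sqrt{\gamma})'F'-N^{-2}(\nu-sN')^2F-\Delta F+\ldots .
\]
The omitted terms carry at least one extra power of $\rho$ and do not affect simple poles. For $s=\nu+1$ and $F=\psi/\rho$, Eq.(\ref{near}) shows that $-\nabla^2$ acts on $\psi$ as $\Delta+k-sK$. The curvature terms add $2K$ for $h_{zz}$, $-\lambda$ for $\xi_z$, and $-2k_{ab}$ for $h_{za}$. By (\ref{einst}) the three resulting operators are
\begin{equation}\label{ops}
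\J=\Delta+k,\qquad \Delta-2\lambda,\qquad (Yv)_a=\Delta v_a-\R_{ab}v^b .
\end{equation}
The first is the shock wave operator of Dray and 't~Hooft \cite{DrHo}.

It remains to treat the double pole. The gauge field $L(\psi\,dz/z)$ has $\alpha=-2\psi$ and $v_a=\D_a\psi$. By (\ref{ward}), $P$ acts on these fields as $\Delta-2\lambda$. Modulo them we may set $\alpha=0$. Then $Ch$ has the polar part $c\,dz/z$ with $c=2\varphi+\D^av_a$, and $Ph$ has
\[
\alpha'=4\varphi,\qquad v'=Yv,\qquad c'=(\Delta-2\lambda)c .
\]
Adding $L(2\varphi\,dz/z)$ restores $\alpha=0$. It changes $v'$ to $Yv+2\D\varphi$, and $c'$ to $(\Delta-2\lambda)\D^av_a$. Using $\D^a(Yv)_a=\Delta\D^av_a-2\D^a(\R_{ab}v^b)$, we find that $P$ acts on the quotient as the Laplace type operator
\begin{equation}
\mathcal E(v_a,\varphi)=\bigl((Yv)_a+2\D_a\varphi,\ \ \Delta\varphi+2\D^a(k_{ab}v^b)\bigr).
\end{equation}

The maps to polar parts have dense range. They intertwine the generators, and hence the semigroups, by uniqueness for the heat equation on $\Sigma$. The fields without poles form an invariant subspace which is dense in the Euclidean sector. Adding the traces over the subspace and the quotients, we get
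\[
\sum_n\Theta(|n|,t)=\Str\,(\chi e^{-tP})+E(t),\qquad
E(t)=2\,\Tr\,e^{-t\J}+\Tr\,e^{-t\mathcal E}-\Tr\,e^{-t(\Delta-2\lambda)} .
\]
We define
\begin{equation}\label{Sedge}
S^{edge}=-\frac12\int\frac{dt}{t}\,w\,E(t),\qquad\mbox{so that}\qquad \ln Z_1=\ln Z^T(\beta_H)+S^{edge}.
\end{equation}
On de Sitter and Nariai horizons the operators agree with those of \cite{Law,LaLo}. This splitting is only an auxiliary step for us. It compares two free energies at one temperature, whereas the entropies involve their derivatives.

\section{Area of a Fluctuating Horizon}
Consider the surface $x^i=X^i(y)$ in the metric $g+h$. Denote by $A_1[X;h]$ the part of its area which is linear in $h$. The force exerted by $h$ on the surface $X=x={\rm const}$ is $-\F_xh$, where $\F_xh=\delta A_1/\delta X$ per unit area of $\Sigma$:
\begin{equation}\label{force}
(\F_xh)_i=\gamma^{-1/2}\Bigl[\tfrac12\partial_i\bigl(\sqrt{\gamma(\rho)}\,\gamma^{ab}(\rho)h_{ab}\bigr)-\partial_a\bigl(\sqrt{\gamma(\rho)}\,\gamma^{ab}(\rho)h_{bi}\bigr)\Bigr].
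\end{equation}
By (\ref{near}) the second-order terms containing $X$ are $\int_\Sigma(X\cdot\F_0h+\frac12X\cdot\J X)$, with the same $\J$ as in (\ref{ops}). The extremal surface lies at $X=-\J^{-1}\F_0h$, and the quadratic part of its area is
\begin{equation}\label{A2}
A_2=\int_\Sigma\Bigl[\tfrac18(h^a_a)^2-\tfrac14h_{ab}h^{ab}-\tfrac12\,\F_0h\cdot\J^{-1}\F_0h\Bigr].
\end{equation}
For Schwarzschild and Schwarzschild-AdS horizons $\J$ is positive. The regularized expressions below make sense in all cases.

The first two terms are averaged with the propagator $32\pi G\int dt\,w\,e^{-tP}\G^{-1}$. The last term is a loop formed by a graviton line and a line $\J^{-1}$, and we must specify its regularization. With $\iota_x\xi=\xi_i(x,\cdot)$ we put
\begin{equation}\label{loop}
\Bigl\langle\int_\Sigma\F_0h\cdot\J^{-1}\F_0h\Bigr\rangle=32\pi G\int dt\,w(t)\,W(t),
\end{equation}
\begin{equation}\label{W}
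W(t)=\lim_{x\to0}\int_0^tdu\;\Tr\,e^{-(t-u)\J}\Bigl[\F_xe^{-uP}\G^{-1}\F_0^*+\tfrac12\,\partial_u\bigl(\iota_xe^{-uQ}\iota_0^*\bigr)\Bigr].
\end{equation}
Thus the cut-off acts on the total proper time of the loop, and the two forces act on disjoint surfaces. The existence of the limit is proved in Section~6.

The second term in (\ref{W}) belongs to the regularization. Integration by parts shows that its contribution to (\ref{loop}) is proportional to $w'$, so it is absent from the unregularized expression. It is the term which gauge invariance requires for massive regulators\footnote{For $\Lambda=0$ a regulator of mass $\mu$ is a graviton with momentum $\mu$ along an extra flat direction $y^0$. Then $\J$ becomes $\J+\mu^2$, and (\ref{force}) acquires the term $-\partial_0h_{0i}$. The field $h_{0i}$ propagates with $\frac12(Q+\mu^2)^{-1}$, which gives precisely the second term of (\ref{W}).}.

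Let $\bar h$ be the mean field, that is, a smooth static solution of the linearized Einstein equations whose source is the variation of $\ln Z_1$ at $\chi=1$. As in any treatment of back-reaction, we assume that it exists. The mean area is
\begin{equation}\label{Amean}
\langle A\rangle=A+\tfrac12\int_\Sigma\bar h^a_a+\langle A_2\rangle ,
\end{equation}
where $A$ is the classical area.

\section{Thermodynamical Entropy}
Let $I$ be the Einstein action, with its surface term, for a cavity which contains the support of $\chi$. The effective action is $\Gamma=I-\ln Z_1$, and the entropy is $\beta\,d\Gamma/d\beta-\Gamma$ at $g+\bar h$. Since $\Gamma$ is stationary, the derivative can be taken along any smooth variation which rescales the Euclidean period at the wall \cite{BrYo}. We take $\delta_fN=fN$, with $f=0$ near $\Sigma$ and $f=1$ outside the collar, and define
\begin{equation}\label{STD}
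S^{TD}=\delta_f\Gamma-\Gamma .
\end{equation}
For closed $M$ this is just $-\Gamma$. Two choices of $f$ differ by a compactly supported variation, which gives zero at $\chi\to1$ by the equation for $\bar h$. We may therefore choose $f=f_0(\rho/a)$, with $f_0$ constant for arguments above 1, and let $a\to0$ after $\chi\to1$. This is the smoothed cone of \cite{FuSo}. Only smooth metrics occur, so the discontinuity of \cite{FuMi} does not arise.

For every smooth static metric
\[
I=2\pi\int N\,\mathcal C+2\pi\oint N\varepsilon-\frac{{\rm Area}(\Sigma)}{4G} .
\]
The Hamiltonian constraint $\mathcal C$ and the surface energy density $\varepsilon$ do not depend on $N$. Hence $\delta_fI-I$ equals ${\rm Area}(\Sigma)/4G+2\pi\int(f-1)N\mathcal C$, and the integral vanishes as $a\to0$. This accounts for the first two terms of (\ref{Amean}). In view of (\ref{SSM}) and (\ref{Sedge}), Eq.(\ref{main}) is now equivalent to
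\begin{equation}\label{goal}
\frac12\int\frac{dt}{t}\,w\,\Bigl[-\delta_f\,\Str\,(\chi e^{-tP})-\sum_n|n|\,\partial_\nu\Theta(|n|,t)\Bigr]\longrightarrow\frac{\langle A_2\rangle}{4G}.
\end{equation}
The left-hand side is $\beta_H$ times the difference between the total one-loop energy and the canonical energy of the quanta.

We compute $\delta_fP$ in the orthonormal frame. The operator $N^{-1}\nabla_\theta$ is $N^{-1}\mathcal L_\theta$ plus a matrix linear in $\nabla\ln N$. The curvature $R_{1212}$ varies by $-f''-2f'/\rho+O(f')$, and the other components vary by $O(f')$. Hence
\begin{equation}\label{dP}
\delta_fP=2fN^{-2}\nabla_\theta\mathcal L_\theta-(f''+2f'/\rho)\,U_K+f'P_2 .
\end{equation}
Here $U_K=\partial U/\partial R_{1212}$, and $P_2$ is a first-order operator with bounded coefficients. The same formula holds for $Q$.

For $n\ge0$ put $V_n=\delta_fP+n\dot P$. By (\ref{Pdot}) and (\ref{dP}),
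\begin{equation}\label{V}
V_n=2(f-1)N^{-2}\nabla_\theta\mathcal L_\theta+n[P,\ln\varrho]-(f''+2f'/\rho)\,U_K+f'P_2 .
\end{equation}
This operator vanishes outside the collar. By Duhamel's formula the sector $n$ contributes
\[
\int_0^tdu\;\Str\,\bigl(V_n\,e^{-(t-u)P(n)}\chi\,e^{-uP(n)}\bigr)
\]
to the bracket in (\ref{goal}). For $n=0$ the trace is over smooth fields. For $n=1$ it is over ingoing fields. This is legitimate also for the part $\delta_fP$, which vanishes near $\Sigma$ and so annihilates polar parts.

The operator multiplying $V_n$ is bounded into every Sobolev space, uniformly in $u$ and $\chi$, and it tends strongly to $e^{-tP(n)}$. Because $V_n$ has compact support, the traces converge. The convergence is uniform in $n$. Indeed, the singular part of $\dot P$ is $-4z^{-1}\partial_{\bar z}$, and for $n\ge2$ each component of $\partial_{\bar z}\Phi$ has angular momentum at least $n-1$. So $n\|z^{-1}\partial_{\bar z}\Phi\|\le{\rm const}\,\|\Phi\|_{H^2}$, and the sum of the $V_n$ over $n\ge2$ is a bounded operator from $H^2$ to $L^2$. The same bound gives the convergence of (\ref{SSM}). Thus at $\chi\to1$ the left-hand side of (\ref{goal}) becomes
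\begin{equation}\label{sumV}
\frac12\int dt\,w\sum_{n\in\mathbb Z}\Str\,\bigl(V_{|n|}\,e^{-tP(|n|)}\bigr).
\end{equation}

In all sectors except the graviton sectors $n=\pm1$, the trace is the integral over the diagonal of $V_{|n|}$ applied to the Euclidean heat kernel. We evaluate these integrals now, including $n=\pm1$, and find the remainder in the next section.

On the smooth kernel the first term of (\ref{V}) is $O(1/\rho)$ and is supported in $\rho<a$. It disappears as $a\to0$, and so does the last term. Since $\int(f''+2f'/\rho)\rho\,d\rho=1$, the third term gives $-2\pi\int_\Sigma\tr\,U_Ke^{-tP}$.

For the second term, let $e_n(x)$ be the trace of the kernel on the diagonal in the sector $n$. This kernel is Hermitian, and is invariant under complex conjugation combined with $\theta\to-\theta$. So the integrand is $-|n|\nabla\cdot(e_n\nabla\ln\varrho)$, and its integral over $\rho>0$ is $2\pi|n|\int_\Sigma e_n$. On $\Sigma$ a smooth field of weight $n$ has only components with $s=n$. Denoting the spin weight matrix by $\hat s$, we obtain for the sum of the integrals
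\begin{equation}\label{local}
2\pi\int_\Sigma\tr\,\bigl(|\hat s|-U_K\bigr)e^{-tP}(x,x).
\end{equation}
For a Maxwell field the matrix in (\ref{local}) vanishes. For a non-minimally coupled scalar it gives the known Noether charge \cite{FrFu}.

For the ghost $|\hat s|=-U_K=\Pi$, the projector on the normal plane. It contributes
\begin{equation}\label{ghost}
-8\pi\int_\Sigma\tr\,\Pi e^{-tQ}(x,x)
\end{equation}
to the supertrace. For the graviton we set $R_{1212}=1$, $R_{ij}=\delta_{ij}$, $R=2$ in (\ref{U}) and find
\begin{align*}
h\cdot\G U_Kh&=2h_{ij}h^{ij}-(h^i_i)^2+2h_{ia}h^{ia}+2h_{ab}h^{ab}-(h^a_a)^2,\\
h\cdot\G|\hat s|h&=2h_{ij}h^{ij}-(h^i_i)^2+2h_{ia}h^{ia}.
\end{align*}
All the normal components cancel in the difference. The graviton part of (\ref{local}) therefore contributes to (\ref{sumV})
\begin{equation}\label{two}
\frac1{32G}\int_\Sigma\bigl\langle(h^a_a)^2-2h_{ab}h^{ab}\bigr\rangle .
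\end{equation}
These are the first two terms of $\langle A_2\rangle/4G$.

\section{Why Is the Surface Extremal?}
We still have to cancel (\ref{ghost}) and to produce the nonlocal term of (\ref{A2}). Both come from the pole in the graviton sectors $n=\pm1$.

In this section all fields have weight 1. We write $\iota_\rho$ and $\F_\rho$ for $\sqrt2$ times the $z$-components of $\iota_x$ and $\F_x$. They depend only on $\rho=|x|$, and each represents one of the two normal directions. Put $B_\rho=\iota_\rho C+\F_\rho$ and $B=B_0$. For smooth $h$ one has on $\Sigma$
\[
(Ch)_z=2\partial_{\bar z}h_{zz}+\D^ah_{az}-\tfrac12\partial_zh^a_a ,
\]
and hence $Bh=2\sqrt2\,\partial_{\bar z}h_{zz}$. So the coefficient $F$ of $e^{i\theta}m\otimes m$ in $h$ is $\rho\,Bh/\sqrt2+O(\rho^3)$. In particular $B$ annihilates pure traces, and $B^*=\G^{-1}B^*$.

Let $\sigma\psi$ be the field whose only component is $F=2\sqrt2\,\psi/\rho$, cut off smoothly inside the collar. Let $\Res$ be the polar part, normalized by $\Res\,\sigma=1$. Near $\Sigma$ the operator $\dot P$ and the $e^{i\theta}m$-component of $C$ act on $F$ as
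\[
-\frac2\rho\partial_\rho+\frac{2(1-2N')}{N^2}-\nabla^2\ln\rho
\qquad\mbox{and}\qquad
\frac1{\sqrt2}\Bigl[\partial_\rho+\frac{2N'-1}{N}+(\ln\sqrt\gamma)'\Bigr].
\]
Also $\F_\rho\sigma=0$. Inserting (\ref{near}) we get
\begin{equation}\label{three}
\Res\,\dot Ph=-Bh\ \ (h\mbox{ smooth}),\qquad
\Res\,\dot P\sigma=\tfrac53K-k,\qquad
\lim_{\rho\to0}B_\rho\sigma=2k-\tfrac53K .
\end{equation}

By (\ref{ops}) the operator $\Omega=P(1)\sigma-\sigma\J$ produces smooth fields. Therefore
\[
e^{-tP(1)}\sigma=\sigma e^{-t\J}-\int_0^tdu\;e^{-uP}\,\Omega\,e^{-(t-u)\J},
\]
where $e^{-uP}$ is the Euclidean heat operator. Multiply $V_1e^{-tP(1)}$ on the left by $1=(1-\sigma\Res)+\sigma\Res$. The first part maps into fields without poles, so its trace is the integral of $(V_1+\sigma B)e^{-tP}$ over the diagonal. The trace of the second part is that of $\Res\,\dot Pe^{-tP(1)}\sigma$ on $\Sigma$. By (\ref{three}) the full trace exceeds the integral already counted in (\ref{local}) by
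\begin{equation}\label{rem1}
\Xi=\Tr\,Be^{-tP}\sigma+\Tr\,(\tfrac53K-k)e^{-t\J}+\int_0^tdu\;\Tr\,Be^{-uP}\Omega\,e^{-(t-u)\J}.
\end{equation}

The field $\sigma\psi$ is integrable on $M$. Green's formula on $\rho>\rho_0$, with $\rho_0\to0$, shows that as a distribution
\[
P\sigma=\sigma\J+\Omega+8\pi B^* .
\]
Consequently $\partial_u\bigl[e^{-uP}\sigma e^{-(t-u)\J}\bigr]=-e^{-uP}(\Omega+8\pi B^*)e^{-(t-u)\J}$. We apply $B_\rho$ with $\rho>0$ and integrate from 0 to $t$. The operators on $\Sigma$ are smoothing uniformly in $u$, so we may take the trace. In (\ref{rem1}) the operator $B$ acts on smooth fields and is the limit of $B_\rho$. Using the last relation of (\ref{three}) we get
\begin{equation}\label{rem2}
\Xi=\Tr\,ke^{-t\J}-8\pi\lim_{\rho\to0}\int_0^tdu\;\Tr\,e^{-(t-u)\J}B_\rho e^{-uP}\G^{-1}B^* .
\end{equation}
In particular this limit exists.

Next we use gauge invariance. A diffeomorphism moves the surface, so that
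\[
A_1[X;L\xi]=\int_\Sigma(\xi^j-\xi^a\partial_aX^j)\,H_j[X],
\]
where $H_j$ is the first variation of the unperturbed area. For constant $X=x$ it equals $kx_j+O(\rho^3)$. Varying $X$ we find
\begin{equation}\label{FL}
(\F_xL\xi)_i=\J\xi_i+k\,x^j\partial_i\xi_j+\ldots .
\end{equation}
The omitted terms are $O(\rho)$ times $\xi$ and its tangential derivatives, or $O(\rho^3)$ times $\partial_i\xi$. In particular $\F_0L=\J\iota_0$. Put
\[
q_\rho=\iota_\rho e^{-uQ}\iota_0^*,\qquad T_\rho=\F_\rho e^{-uP}\G^{-1}\F_0^* .
\]
Expanding both factors $B$ and applying (\ref{ward}) gives
\begin{equation}\label{BB}
B_\rho e^{-uP}\G^{-1}B^*=T_\rho-\tfrac12\partial_uq_\rho-\tfrac12q_\rho\J-\tfrac12\F_\rho Le^{-uQ}\iota_0^* .
\end{equation}

In the last term $\F_\rho L$ acts on fields $\xi=\int_0^tdu\,e^{-uQ}\iota_0^*\psi(u)$ with smooth $\psi$. By the short-time expansion of the heat kernel, their singularity at $\Sigma$ comes from the factor $(4\pi u)^{-1}e^{-\rho^2/4u}$. Its leading term is $\sqrt2\,\xi_z=-(2\pi)^{-1}\psi(0)\ln\rho$, and the expansion may be differentiated. Tangential derivatives of $\xi$ are $O(\ln\rho)$, so the omitted terms of (\ref{FL}) vanish in the limit. The second term of (\ref{FL}) survives:
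\[
\sqrt2\,k\,z\partial_z\xi_z\longrightarrow-\frac{k\,\psi(0)}{4\pi}.
\]
It contributes $-\Tr\,ke^{-t\J}$ to (\ref{rem2}) and cancels the first term there.

Under the trace, what is left of (\ref{BB}) is
\[
\bigl[T_\rho+\tfrac12\partial_uq_\rho\bigr]-(\partial_u+\J)q_\rho .
\]
Multiplied by $e^{-(t-u)\J}$, the second part is a total derivative in $u$. It integrates to $-q_\rho(t)$, because $q_\rho(0)=0$ for $\rho>0$. The first part is the integrand of (\ref{W}) for one normal direction, which proves that $W$ exists. The sectors $n=\pm1$ together give
\begin{equation}
2\,\Xi=8\pi\int_\Sigma\tr\,\Pi e^{-tQ}(x,x)-8\pi W(t).
\end{equation}
The first term cancels the ghost term (\ref{ghost}). The second adds $-4\pi\int dt\,w\,W$ to (\ref{sumV}), and by (\ref{loop}) this is the last term of $\langle A_2\rangle/4G$. Together with (\ref{two}) it proves (\ref{goal}), and hence (\ref{main}).

\section{Where Does the Contact Term Come From?}
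Comparison of (\ref{frolov}) and (\ref{main}) shows that for gravitons
\begin{equation}
\Delta S_1=\frac{\langle A\rangle-A}{4G}+S^{edge}.
\end{equation}
Since (\ref{main}) holds for every $w$, the generalized entropy depends on the cut-off exactly as $S^{TD}$ does. The divergences of $\ln Z_1$ are removed by the usual covariant counterterms, whose entropy is added to both sides. No further counterterm on the horizon is needed. This is the Susskind-Uglum statement for gravitons.

We test the result on two divergences. These checks use only the definitions of the terms, and not the derivation of Sections 5 and 6.

The leading divergence can be found in flat space. We measure it in units of $2\pi A\int dt\,w\,(4\pi t)^{-D/2}$. Each of the $D(D-3)/2$ polarizations adds the familiar $1/6$ to $S^{SM}$. The edge operators have $2+(d+1)-1=D$ components and give $-D$. The local terms (\ref{two}) give $-D(D-3)/2$. Finally $T_\rho=\frac12\J q_\rho$ in flat space, so $W=A(4\pi t)^{-D/2}$ and the displacement of the surface gives $-2$. The sum is
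\begin{equation}
\frac{D(D-3)}{12}-\Bigl[D+\frac{D(D-3)}2+2\Bigr]=\frac{D(D-3)}{12}-\frac{D^2-D+4}{2}.
\end{equation}
This is the graviton contribution to $1/G$ computed by Solodukhin \cite{Solo}. His contact term thus consists of three parts, due to the edge modes, to the fluctuating induced metric, and to the displacement of the extremal surface.

The second test is the coefficient of $\ln(1/\epsilon)$ for the four-dimensional Schwarzschild black hole, where $\epsilon^2$ is the proper-time cut-off. Put $r_+=1$, so that $K=k=1$ and $\R=2$. The mean field has no logarithmic divergence, since the counterterm is stationary on Ricci-flat metrics. The other terms are as follows.

(i) The thermal entropy can be counted directly from the physical modes. Both polarizations have the spectrum of the Regge-Wheeler equation. This is the equation of a scalar with the potential $-4/r^3$, with the four harmonics $l<2$ removed. A free scalar gives $1/45$ \cite{SoLR}, the potential adds $4/6$, and each removed harmonic subtracts $1/6$. The total is $2/45$.

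(ii) The spectra of the edge operators on the sphere give $E(t)=4/t-2/3+O(t)$. So $S^{edge}$ contributes $2/3$.

(iii) The first heat coefficient gives $\tr\,(|\hat s|-U_K)(-U)=4\R$ on $\Sigma$. So (\ref{two}) contributes $4$.

(iv) On a harmonic with $\Delta=\mu$, to first order in the curvature, $T_\rho-\frac12\J q_\rho=(\frac12\mu u-\rho^2/8u)q_\rho$. This adds $(\mu t-1)e^{-\mu t}/4\pi$ to $W$. The sum over harmonics has no term in $1/t$, and neither has the ghost kernel. So the displacement contributes nothing.

Altogether
\begin{equation}
\frac2{45}+\frac23+4=\frac{212}{45},
\end{equation}
which is the coefficient known from the covariant one-loop calculation \cite{ChDu}.

In summary, the one-loop thermodynamical entropy of a static black hole equals the generalized entropy of its gravitons, provided the area is that of the fluctuating extremal surface and the edge term is kept. Most of the logarithmic correction for the Schwarzschild black hole comes from the fluctuations of this area. The derivation is limited to one loop, to non-rotating non-extremal horizons, and to the de Donder gauge, and the separate terms may depend on the gauge. The entropies $S^{SM}$ and $S^{edge}$ were defined through partition functions. I have not constructed a density matrix whose von Neumann entropy is their sum.

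\end{document}
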